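\documentclass{llncs}
\usepackage{amsmath,amssymb,enumitem,tikz}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\begin{document}
\title{The maximum bend-number of planar graphs is three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph has \emph{bend-number} at most $k$ if it is the edge intersection graph of grid paths that bend at most $k$ times each. We prove that all planar graphs have bend-number at most $3$, and that a corresponding representation can be computed in linear time. The bound is best possible. It was previously known that $4$ bends suffice for planar graphs and that $3$ suffice in the absence of separating triangles. Our result disproves a conjecture of Heldt, Knauer and Ueckerdt.
\end{abstract}

\section{Introduction}

An \emph{EPG representation} of a graph $G$, a notion due to Golumbic, Lipshteyn and Stern~\cite{GLS}, consists of a path $P(v)$ in the plane grid for every vertex $v$, where $P(u)$ and $P(v)$ have a common grid edge exactly when $uv$ is an edge of $G$. It is a \emph{$k$-bend representation} if no path has more than $k$ bends. The least $k$ for which $G$ has one is the \emph{bend-number} $b(G)$.

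Biedl and Stern~\cite{BS} proved $b(G)\le 5$ for planar graphs. Heldt, Knauer and Ueckerdt~\cite{HKU} gave a linear-time construction with $4$ bends. They also showed that $3$ bends suffice for planar graphs of treewidth at most $3$, found such a graph with bend-number exactly $3$, and conjectured that some planar graph has bend-number $4$. Later Biedl and Pennarun~\cite{BP}, building on the L-representations of Gon\c{c}alves, Isenmann and Pennarun~\cite{GIP}, obtained $3$-bend representations of all plane graphs without separating triangles. They suspected that this restriction can be dropped. To our knowledge the question whether the maximum is $3$ or $4$ has remained open.

In Theorem~\ref{thm:main} we show that every planar graph has a $3$-bend representation, which can be found in linear time. Hence the maximum is $3$, as Biedl and Pennarun suspected.

We follow the plan of~\cite{HKU}: the graph is built from pieces without separating triangles, each piece is drawn with the help of touching rectangles, and every face keeps some private segments for the piece that will be glued into it. An invariant of this kind is also used by Gu\'egan, Knauer, Rollin and Ueckerdt~\cite{GKRU} for the interval-number. In~\cite{HKU} a path snakes through its rectangle, which costs four bends. We let it run around the rectangle, which costs three but leaves almost nothing private. Most of the work goes into recovering enough private segments, and into making do with them wherever they happen to lie.

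\section{Preliminaries}

We draw paths as simple axis-parallel polygonal curves with real coordinates. Two sets \emph{overlap} if they share a segment of positive length, and adjacency means overlap. Replacing all coordinates by their ranks turns such a drawing into an EPG representation with the same bends.

The following terms are adapted from~\cite{HKU}. A segment of positive length \emph{displays} a vertex $v$ if it lies in $P(v)$ and overlaps no other path. It displays an edge $uv$ if it lies in $P(u)\cap P(v)$ and overlaps no third path. We also call the segment a \emph{display} of $v$ or $uv$. Two parallel segments \emph{see each other} if their projections to the axis parallel to them overlap. A line is \emph{fresh} if it contains no segment of a path drawn so far. Fresh lines chosen for different purposes are always taken to be distinct.

An \emph{irreducible triangulation} $Q$ is a simple plane graph with an outer $4$-cycle $N,E,S,W$ in clockwise order and at least one inner vertex, such that the inner faces are exactly the triangles of $Q$. A \emph{rectangular dual} of $Q$ is a dissection of a box into rectangles $R(v)$, one for each inner vertex, with no four meeting in a point. The top, right, bottom and left sides of the box stand for $N,E,S,W$, and the \emph{contacts} correspond to the inner edges, in accordance with the embedding. We identify an inner edge with its contact, so it is horizontal or vertical. An inner vertex has \emph{top, right, bottom} and \emph{left neighbors}.

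The inner faces of $Q$ correspond to the four corners of the box and to the \emph{junctions}, which have one of the shapes $\top,\bot,\vdash,\dashv$. At a junction two rectangles have a corner. The third vertex, possibly an outer one, is \emph{flat} there. For the four shapes it lies above, below, to the left and to the right, respectively.

Call a $4$-cycle of inner vertices \emph{forbidden} if its edges are alternately horizontal and vertical and, at each of its vertices, all edges inside the cycle have the same direction as the edge to the clockwise next vertex. We use two known results.

\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item\label{R1} (He~\cite{He}, Kant and He~\cite{KH}.) Suppose that the neighbors of every inner vertex are consistently labeled top, right, bottom and left, forming four non-empty blocks in this clockwise order, and that $N,E,S,W$ occur only as top, right, bottom and left neighbors, respectively. Then a rectangular dual realizing these labels exists and can be computed in linear time.
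\item\label{R2} (Fusy~\cite{Fus}.) Every irreducible triangulation has such a labeling without forbidden $4$-cycles, and it can be computed in linear time. This is the minimal transversal structure of $Q$ or of its mirror image.
\end{enumerate}

\section{$3$-bend representation for planar graphs}

As in~\cite{HKU}, the construction proceeds along the separating triangles.

\begin{enumerate}[label=\arabic*.)]
\item Add vertices to obtain a plane triangulation $T$ of linear size that contains the given graph as an induced subgraph. It is enough to represent $T$.
\item Represent the outer triangle of $T$ so that the invariant below holds.
\item As long as the represented triangulation has an inner face $\Delta$ that is not a face of $T$, let $T_\Delta$ consist of $\Delta$ and those vertices inside $\Delta$ that lie inside no smaller triangle of $T$. This is a triangulation without separating triangles.
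\item Add a path with at most $3$ bends for every inner vertex of $T_\Delta$, restore the invariant, and return to step 3.).
\end{enumerate}

\subsubsection{Invariant:}
An \emph{anchor} of a triangle $\{p,q,r\}$ consists of segments $\sigma_p,\sigma_q,\sigma_r$ displaying its vertices and a segment $e$ displaying $pq$. The segments $\sigma_p,\sigma_q,\sigma_r$ must not all be parallel, the two parallel ones must see each other, and one of the following must hold:
\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item $e$ is perpendicular to $\sigma_r$;
\item $\sigma_p$ and $\sigma_r$ are parallel, and $e$ lies on the line of $\sigma_p$ and sees $\sigma_r$.
\end{enumerate}
We maintain that every inner face has an anchor, and that anchors of different faces do not overlap.

\medskip

An anchor of type (i) can be shrunk to arbitrarily short segments in generic position. So finitely many of them can always be made non-overlapping. Unlike the invariant in~\cite{HKU}, ours allows the third segment to lie anywhere in the plane. For this reason one of the outer vertices of a piece may end up on the wrong side of it. We prepare for this by choosing the rectangles of its neighbors to form a staircase.

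\subsection{Rectangular duals with a staircase}

An irreducible triangulation $Q$ is \emph{deep} if no inner vertex is adjacent to both $N$ and $S$. Its \emph{top row} $s_1,\dots,s_q$ consists of the inner neighbors of $N$, listed from $W$ to $E$. We put $s_{q+1}=E$.

A \emph{pocket} of a deep $Q$ is a $4$-cycle $(N,s_i,d,s_j)$ with $1\le i$ and $i+2\le j\le q+1$, where $d$ is adjacent to none of $N,s_{i+1},\dots,s_{j-1}$. Together with its interior, a pocket is again a deep irreducible triangulation, with $d$ in the role of $S$. By planarity, the interiors of two pockets are nested or disjoint. Let $Q^\circ$ arise from $Q$ by replacing the interior of each maximal pocket by a single \emph{dummy} vertex adjacent to its four corners. Neither $Nd$ nor $s_is_j$ is an edge, so $Q^\circ$ is a deep irreducible triangulation as well. The dummies belong to its top row.

\begin{lemma}\label{lem:stair}
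The graph $Q^\circ$ has a rectangular dual in which every vertex of the top row has only one right neighbor.
\end{lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (0,0) rectangle (3,3);
\draw (0,1.5)--(3,1.5) (1,0)--(1,1.5) (2,1.5)--(2,3);
\draw[line width=2pt] (1,1.5)--(2,1.5);
\node at (1,2.25) {$g$}; \node at (2,0.75) {$v$};
\node at (1.5,-0.45) {\textbf{a)}};
\begin{scope}[xshift=4.2cm]
\draw (0,0) rectangle (3,3);
\draw (1.5,0)--(1.5,3) (0,1)--(1.5,1) (1.5,2)--(3,2);
\draw[line width=2pt] (1.5,1)--(1.5,2);
\node at (0.75,2) {$g$}; \node at (2.25,1) {$v$};
\node at (2.25,2.5) {$u$}; \node at (0.75,0.5) {$w$};
\node at (1.5,-0.45) {\textbf{b)}};
\end{scope}
\begin{scope}[xshift=8.4cm]
\fill[black!15] (1,1) rectangle (2,2);
\draw (0,0) rectangle (3,3);
\draw (1,3)--(1,1) (0,1)--(2,1) (2,0)--(2,2) (3,2)--(1,2);
\node at (1.5,-0.45) {\textbf{c)}};
\end{scope}
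\end{tikzpicture}
\caption{\textbf{a)} A horizontal tie. \textbf{b)} A vertical tie. In \textbf{b)} and \textbf{c)} the four white rectangles form a forbidden $4$-cycle.}
\label{fig:local}
\end{figure}

\begin{proof}
Take the dual given by~\ref{R2}, and let $s_1,\dots,s_q$ now denote the top row of $Q^\circ$. Suppose that an inner vertex $g$ has at least two right neighbors. If the bottom-right corner of $R(g)$ were a $\dashv$, we would have the situation of Fig.~\ref{fig:local}~b), where $(g,u,v,w)$ is forbidden. So this corner is a $\bot$. By rotational symmetry:
\begin{quote}
$(*)$ If an inner vertex is flat somewhere on a side of its rectangle, then at the clockwise end of that side another vertex is flat, along a perpendicular side.
\end{quote}

Assume that $z_0=s_i$ has at least two right neighbors. Let $p_0$ be the bottom-right corner of $R(z_0)$ and $z_1$ the vertex that is flat there. It is an inner vertex since $Q^\circ$ is deep. As long as $z_k$ is inner, let $p_k$ be the clockwise end of the side of $R(z_k)$ through $p_{k-1}$, and let $z_{k+1}$ be the vertex that is flat at $p_k$ according to $(*)$. The walk $p_0p_1p_2\dots$ starts to the right and turns left at every step.

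We claim that $z_2$ is $E$ or in the top row. Otherwise $p_2$ is below the top of the box. The step $p_2p_3$ then heads for an interior point of the right side of $R(z_0)$ and cannot pass it, so $|p_2p_3|\le|p_0p_1|$. Inductively, for $k\ge3$ the step $p_kp_{k+1}$ heads for a point of $p_{k-3}p_{k-2}$ that is interior to a side of $R(z_{k-2})$, whence $|p_kp_{k+1}|\le|p_{k-2}p_{k-1}|$. So the walk stays in the rectangle spanned by $p_0,p_1,p_2$ and never meets the boundary of the box. Only finitely many step lengths are possible, so it eventually runs around a fixed rectangle. The four vertices along it form a forbidden cycle as in Fig.~\ref{fig:local}~c). This proves the claim.

Put $d=z_1$, and let $j>i$ be least such that $s_j$ is $E$ or $R(s_j)$ reaches down to the height of $p_0$. By the claim, $s_j$ is $z_2$ or stands on $R(d)$. Since $s_i$ has at least two right neighbors, $j\ge i+2$, and $C=(N,s_i,d,s_j)$ is a pocket of $Q^\circ$ enclosing at least two vertices.

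No vertex of $C$ is a dummy. Indeed $s_i$ has degree at least $5$, $d$ is not in the top row, and if $s_j$ were a dummy then $d$ would be adjacent to $s_{j-1}$. Moreover, if $d$ is adjacent in $Q$ to a vertex that was replaced, then it is adjacent to the corresponding dummy. Hence $C$ is also a pocket of $Q$. But then $C$ encloses at most one vertex of $Q^\circ$, a contradiction.
\end{proof}

\subsection{Filling a quadrangle}

Four paths $P(N),P(E),P(S),P(W)$ of a representation \emph{have a frame} if, up to symmetries of the grid, there are numbers
\[
x_W<x_0<x_E\le x_1<x_2,\qquad y_S\le y_E<y_0<y_1,\qquad y_N\notin[y_S,y_1]
\]
with the following properties.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} $\{x_W\}\times[y_0,y_1]$ displays $W$, and $[x_0,x_E]\times\{y_S\}$ displays $S$.
\item\label{F2} $[x_0,x_1]\times\{y_N\}$ displays $N$, and $[x_1,x_2]\times\{y_N\}$ displays the edge $NE$.
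\item\label{F3} $\{x_E\}\times[y_E,y_1]$ displays $E$. If $y_E>y_S$, then $\{x_E\}\times[y_S,y_E]$ overlaps no path. If $y_E=y_S$, then some segment going right from $(x_E,y_S)$ displays the edge $SE$.
\item\label{F4} $\{x_1\}\times K$ displays $E$, for some interval $K$ strictly between $y_N$ and $[y_S,y_1]$.
\end{enumerate}
The \emph{frame} is the union of the listed segments. Note that $y_N<y_S$ is allowed.

\begin{lemma}\label{lem:frame}
Let $Q$ be a deep irreducible triangulation whose outer cycle is represented by paths that have a frame. Then paths with at most $3$ bends can be added for the inner vertices so that the new adjacencies are exactly the inner edges of $Q$, and the inner faces of $Q$ have non-overlapping anchors of type~(i). The new paths and the anchors lie in the frame and on fresh lines.
\end{lemma}

\begin{proof}
We use induction on the number of inner vertices. We first draw $Q^\circ$, then erase the dummies and fill the pockets.

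\medskip\noindent\textbf{Choosing the dual.}
Start with the dual of $Q^\circ$ from Lemma~\ref{lem:stair}. Let $s_1,\dots,s_q$ be its top row, let $s_{q+1}=E$, and let $l_1,\dots,l_m$ be its \emph{left column}, that is, the inner neighbors of $W$ from top to bottom. Then $l_1=s_1$, and $m\ge2$ because $Q^\circ$ is deep. All other inner vertices are called \emph{regular}.

A regular vertex $v$ is \emph{narrow} if it has only one right and only one bottom neighbor. Its \emph{partner} is the bottom neighbor if the bottom-right corner of $R(v)$ is a $\dashv$, and the right neighbor otherwise. Passing to an inner partner moves the bottom-right corner down or to the right, so the partner relation is acyclic. We may therefore define recursively that a narrow vertex $v$ is \emph{shifted} unless
\begin{itemize}
\item $v$ is the partner of a shifted vertex, or
\item $v$ is adjacent to both $S$ and $E$, and $y_E>y_S$.
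\end{itemize}
Each regular vertex $v$ is assigned a direction $D(v)$, in which it is going to be displayed. If $v$ has at least two bottom neighbors, $D(v)$ is horizontal. If it has one bottom neighbor and at least two right neighbors, $D(v)$ is vertical. If $v$ is narrow and belongs to a pair formed by a shifted vertex and its partner, we fix one such pair and let $D(v)$ be the direction of its contact. In the one remaining case $D(v)$ is vertical.

Two inner vertices form a \emph{tie} $(g,v)$ if their contact joins the top-left corner of $R(v)$ to the bottom-right corner of $R(g)$, with $g$ flat at the first point and $v$ flat at the second; see Fig.~\ref{fig:local}~a) and~b). Then $v$ is regular. Changing the direction of the edge $gv$ moves it to an adjacent block at both $g$ and $v$ and empties no block. By~\ref{R1} the new labeling has a rectangular dual, in which $(g,v)$ is a tie of the other direction. We call this a \emph{flip}.

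A flip changes only the two junctions of the tie, and each of these determines the pair $(g,v)$. So the set of ties stays the same. The number of right neighbors plus the number of bottom neighbors is preserved for every vertex, and it is at least $3$ for $g$. Only $g$ has its bottom-right corner at one of the two junctions. Hence narrow vertices, partners and shifted vertices stay the same, and $D$ can change only at $g$.

Now go through the ties $(g,v)$ with $g$ not in the top row, ordered from right to left by the left side of $R(v)$ in the initial dual. Flip the tie if its direction differs from $D(v)$. The left side of $R(g)$ is to the left of that of $R(v)$, so $D(v)$ does not change afterwards. No edge at the top row is affected. In the resulting dual, $s_{i+1}$ is still the only right neighbor of $s_i$, and
\begin{equation}\label{eq:tie}
\text{every tie $(g,v)$ with $g$ not in the top row has direction $D(v)$.}
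\end{equation}

\noindent\textbf{The paths.}
Stretch and perturb the dual so that its box is $[x_W,x_E]\times[y_S,y_1]$ and its inner maximal segments lie on distinct fresh lines, with coordinates in $(x_0,x_E)$ or $(y_0,y_1)$, respectively. Choose $x_*\in(x_0,x_E)$ to the left of all vertical inner segments, $y_*\in(y_0,y_1)$ above all horizontal inner segments, and a fresh $\xi_q\in(x_1,x_2)$. Let $\varepsilon>0$ be so small that distinct coordinates on the same axis named so far, including those of the frame, differ by more than $10\varepsilon$. To \emph{nudge} a segment of a path means to move it by less than $\varepsilon$ to a fresh parallel line, adjusting the segments attached to it.

Initially $P(v)$ is the boundary of $R(v)$, cut open at the top-left corner. The only exception is $P(l_m)$, which is cut open at the bottom-left corner. These paths have four segments, which we keep calling sides. We modify them as follows.

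\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item \emph{Regular vertices.} If the top-left corner of $R(v)$ is a $\top$, prolong the left side up to $y_1$ and shorten the top side by $2\varepsilon$. If it is a $\vdash$, prolong the top side leftwards to $x_0$ and shorten the left side by $2\varepsilon$. Call the vacated piece the \emph{gap} of $v$. If $v$ is shifted, nudge the side facing its partner outwards.

\item \emph{Top row.} For $i<q$ nudge the right side of $s_i$ to the left, onto a line $x=\xi_i$. Move the right side of $s_q$ onto $x=\xi_q$. Then replace the top side of $s_i$ by $[\xi_{i-1}-\varepsilon,\xi_i]\times\{y_N\}$ if $i\ge2$, and by $[x_*,\xi_1]\times\{y_N\}$ if $i=1$. The right side of $s_i$ now runs from its bottom side to height $y_N$, upwards or downwards. We call it the \emph{connector} of $s_i$. The left side of $s_i$ still ends at height $y_1$ for $i\ge2$, and that of $s_1$ is shortened to end at $y_*$.

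\item \emph{Left column.} Shorten the top sides of $l_2,\dots,l_{m-1}$ and the bottom side of $l_m$ to end at $x_*$. If $l_{m-1}$ is the only top neighbor of $l_m$, nudge the top side of $l_m$ upwards. Otherwise $l_m$ is the only bottom neighbor of $l_{m-1}$, and we nudge the bottom side of $l_{m-1}$ towards the line $y=y_N$. In both cases, replace the left side of $l_m$ by a segment of length $2\varepsilon$ going \emph{up} from the left end of its top side.
\end{enumerate}
Every path still has four segments, and it is simple because its first and last segments are disjoint. All paths lie in the frame and on fresh lines.

\medskip\noindent\textbf{Adjacencies.}
Call the following edges \emph{lost}: $s_is_{i+1}$ for $1\le i\le q$, the edges $l_{m-1}l_m$ and $Wl_m$, and the edge between a shifted vertex and its partner. Every other inner edge is displayed by a part of its contact, where contacts with $N$ have moved to height $y_N$. In particular, it is displayed in the direction of its contact.

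The lost edges are represented too. The paths of $s_i$ and $s_{i+1}$ overlap at height $y_N$; for $i=q$ this uses~\ref{F2}. The left side of $l_m$ overlaps $P(W)$ and $P(l_{m-1})$. If the right side of a shifted vertex $v$ is nudged, then its bottom side passes the bottom-right corner of $R(v)$ and overlaps the bottom side of the partner. That side is in place, because the partner is neither shifted nor in the left column. If the partner is $E$, the overlap is provided by~\ref{F3}. Likewise, if the bottom side of $v$ is nudged, then its right side overlaps the right side of the partner, which is neither shifted nor in the top row.

No other adjacencies arise. At height $y_N$ this is immediate from (P2), and a nudged side or a connector is alone on its line. On any other line, a path leaves the boundary of its rectangle in only two ways. It may overshoot a corner by at most $3\varepsilon$. Or it may continue beyond the end of a maximal segment, as the prolonged sides in (P1) and the bottom side of $s_q$ do. In both cases it can only overlap paths of the face at that corner, and these belong to adjacent vertices.

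\medskip\noindent\textbf{Displays.}
A \emph{north ray} is a vertical display whose projection contains $[y_*,y_1]$. A \emph{west ray} is a horizontal display whose projection contains $[x_0,x_*]$. Any two parallel rays see each other.

\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item\label{D1} Every vertex has a ray. The vertices $W$ and $E$ have north rays, and so do $s_2,\dots,s_q$, on their left sides. The vertices $N$ and $S$ have west rays, and so do $l_1,\dots,l_{m-1}$, on their bottom sides, and $l_m$, on its top side. The ray of a regular vertex is the prolongation from (P1), except for its first $\varepsilon$.

\item\label{D2} At least half of the gap of a regular vertex $v$ displays the vertex that is flat at the top-left corner of $R(v)$. Indeed, the side in question has at least two contacts and was not moved, and the third path at the junction overshoots by less than $\varepsilon$.

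\item\label{D3} The nudged side of a shifted vertex displays it, and the middle part of the vacated contact displays the partner. These two displays see each other.

\item\label{D4} For $i<q$ let the \emph{ledge} of $s_i$ be the part of the bottom side of $R(s_i)$ to the right of $\xi_i$. It displays the rightmost bottom neighbor of $s_i$, unless that is $l_m$ and the top side of $l_m$ was nudged. The bottom side of $s_q$ displays $s_q$ to the right of $x_E+\varepsilon$.

\item\label{D5} A regular vertex $v$ with a west ray and at least two left neighbors has a vertical display within the $y$-range of $R(v)$. A regular vertex $v$ with a north ray and at least two top neighbors has a horizontal display within the $x$-range of $R(v)$.
\end{enumerate}

To prove \ref{D5}, note first that every regular $v$ has a display of direction $D(v)$ within the corresponding range of $R(v)$. If $v$ is not narrow, this follows from \ref{D2}, applied to a junction on its bottom or right side. If $v$ is narrow, it follows from \ref{D3}, or else $\{x_E\}\times[y_S,y_E]$ displays $v$. Now in the first case of \ref{D5}, $v$ forms a vertical tie $(g,v)$ with its topmost left neighbor $g$. As $g$ has two right neighbors, it is not in the top row, and \eqref{eq:tie} applies. In the second case $v$ forms a horizontal tie $(g,v)$ with its leftmost top neighbor $g$. Either \eqref{eq:tie} applies, or $g=s_i$ with $i<q$, and then the ledge of $s_i$ displays $v$.

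Together, \ref{D1} and \ref{D5} give:
\begin{enumerate}[resume*]
\item\label{D6} A vertex that is flat at a $\bot$ has a horizontal display. A vertex that is flat at a $\dashv$ has a vertical display.
\end{enumerate}

\noindent\textbf{Anchors.}
Most faces are handled by the following rule, or by its \emph{transpose}, in which north and west, as well as horizontal and vertical, are exchanged.
\begin{quote}
\emph{Rule.} A face $\{a,u,v\}$ has an anchor of type (i) if $v$ has a north ray, the edge $au$ is displayed horizontally, and $a$ or $u$ has a horizontal display.
\end{quote}
To see this, say that $a$ has a horizontal display. If $u$ has a north ray, take the rays of $u$ and $v$ and the display of $a$. If $u$ has a west ray, take the rays of all three vertices. In both cases the segment of $v$ is perpendicular to the display of $au$.

We go through the inner faces of $Q^\circ$. Each case excludes the earlier ones.

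\smallskip\noindent\emph{Case 1: faces containing $N$ or $W$, and the face containing $S$ and $E$.}
The rule applies to $\{N,s_i,s_{i+1}\}$ with the edge $Ns_i$. It applies to the remaining corners of the box with $v\in\{W,E\}$ and the inner edge at $N$ or $S$. Its transpose applies to $\{W,l_i,l_{i+1}\}$ with the edge $Wl_i$.

\smallskip\noindent\emph{Case 2: the face $\{l_{m-1},l_m,w\}$ with $w\ne W$.}
Suppose that the top side of $l_m$ was nudged. Then $l_mw$ is vertical and not lost. The junction is a $\top$, in which case $w$ has a north ray, or a $\dashv$, in which case \ref{D6} applies to $w$. So the transposed rule applies with $v=l_{m-1}$.

Suppose that the bottom side of $l_{m-1}$ was nudged. Then the junction is a $\bot$ at which $l_m$ is flat. If $m\ge3$, the edge $l_{m-1}w$ is vertical and not lost. The right side of $l_{m-1}$ and the left side of $w$ end at different heights near the junction, so one of these two vertices has a vertical display. The transposed rule applies with $v=l_m$. If $m=2$, then $l_{m-1}=s_1$ and $w=s_2$. Take the connectors of $s_1$ and $s_2$ at heights between $K$ and $y_N$, the ray of $l_m$, and the horizontal display of $l_ms_2$.

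\smallskip\noindent\emph{Case 3: the face $\{s_i,s_{i+1},w\}$ at the bottom-right corner of $R(s_i)$.}
The edge $s_iw$ is horizontal and not lost, $s_{i+1}$ has a north ray, and $w$ or $s_i$ has a horizontal display by \ref{D4}. The rule applies.

\smallskip\noindent\emph{Case 4: junctions $\top$ and $\vdash$.}
Let $a$ be flat at a $\top$, with $u$ on the left and $v$ on the right. Then $v$ is regular and has a north ray, $a$ has a horizontal display by \ref{D2}, and $au$ is not lost. The rule applies. A $\vdash$ is treated by transposing, with $u$ above $v$.

\smallskip\noindent\emph{Case 5: junctions $\bot$ and $\dashv$.}
Let $a$ be flat at a $\bot$, with $u$ on the left and $v$ on the right. The edge $au$ is not lost, since $a$ is not the partner of $u$. If $v$ has a north ray, the rule applies by \ref{D6}. Otherwise $v$ is regular and has a west ray.

If $u$ has a north ray or is the only left neighbor of $v$, put $(w,w')=(u,v)$. Otherwise put $(w,w')=(v,u)$. Then $w'$ has a west ray. By \ref{D2} and \ref{D5}, $w$ has a vertical display $\sigma_w$ that is a north ray or lies within the $y$-range of $R(w)$.

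If $a$ has a west ray, it sees the ray of $w'$. If $a$ has a north ray, then $a$ is regular and its ray starts at the height of the junction, up to $\varepsilon$, so it sees $\sigma_w$. Hence, provided that $aw'$ is not lost, its horizontal display forms an anchor with $\sigma_w$ and the rays of $a$ and $w'$.

If $aw'$ is lost, then $w'=v$ is shifted and $a$ is its partner. By \ref{D3}, $a$ and $v$ have horizontal displays that see each other. The vertex $u$ is not shifted, since its partner would be $v$. So $uv$ is displayed vertically, and together with $\sigma_u$ we have an anchor.

For a $\dashv$, with $u$ above $v$, the transposed argument holds word for word. Here $u$ is not in the top row by Case 3, and $uv\neq l_{m-1}l_m$ by Case 2.

\medskip\noindent\textbf{Pockets.}
Erase the paths of the dummies. This spoils no display of a remaining vertex or edge. For the dummies $s_k$ choose disjoint intervals $K_k\subset K$, closer to $y_N$ for smaller $k$. Every connector passes through all heights in $K$.

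Let $s_k$ be a dummy and $d$ its bottom neighbor. Since $s_k$ is the only right neighbor of $s_{k-1}$, both $R(s_{k-1})$ and $R(s_k)$ stand on the top side of $R(d)$, say at height $\beta$. This side was not nudged. We exhibit a frame for the pocket with
\[
N'=N,\qquad E'=s_{k-1},\qquad S'=d,\qquad W'=s_{k+1}.
\]
Left and right are exchanged, and so are up and down if $y_N<\beta$. We give the coordinates before these reflections.

Put $x'_E=x'_1=\xi_{k-1}$, $y'_S=\beta$ and $y'_N=y_N$, and let $x_2'$ be slightly to the left of $\xi_{k-1}$. Let $x'_0$ be the $x$-coordinate of the midpoint of the ledge of $s_{k-1}$. Let $y'_0,y'_1$ bound the half of $K_k$ farther from $y_N$, and let $K'$ lie inside the other half.
\begin{itemize}
\item Condition \ref{F1} holds by \ref{D4} and because $W'$ is displayed at the heights $K_k$, on its connector or, if $W'=E$, on the segment from \ref{F4}.
\item Condition \ref{F2} holds because $P(s_k)$ has been erased.
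\item The segments displaying $E'$ in \ref{F3} and \ref{F4} lie on the connector of $s_{k-1}$. Normally this connector starts at height $\beta$, and just to the left of it the bottom side of $s_{k-1}$ displays $S'E'$. The only exception is that this bottom side was nudged in (P3). It was then nudged towards $y_N$, and the first alternative in \ref{F3} holds.
\end{itemize}

The frames of different pockets do not overlap. In particular, the connector of $s_{k+1}$ is used by the pocket of $s_k$ only at heights in $K_k$, and by a pocket of $s_{k+2}$ only at heights farther from $y_N$. Apart from connectors and the segment from \ref{F4}, the frames occupy only half of a ledge and short pieces next to the ends of connectors. They avoid all heights between $K$ and $y_N$ on the connectors. So the anchors found above for the faces without a dummy can be shrunk to overlap neither these frames nor each other.

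Each pocket has fewer inner vertices than $Q$. Filling the pockets one after the other by induction completes the proof.
\end{proof}

\subsection{Filling a triangle}

We can now carry out step 4.). The case $T_\Delta=K_4$ is a variant of the insertion rules for planar $3$-trees in~\cite{HKU}.

\begin{lemma}\label{lem:triangle}
Let $\Delta$ be a represented triangle with an anchor, and let $T_\Delta\neq\Delta$ be a triangulation without separating triangles whose outer face is $\Delta$. Then paths with at most $3$ bends can be added for the inner vertices so that the new adjacencies are exactly the inner edges of $T_\Delta$, and the inner faces of $T_\Delta$ have non-overlapping anchors. The new paths and anchors lie in the anchor of $\Delta$ and on fresh lines.
\end{lemma}

\begin{proof}
First suppose that $T_\Delta$ has at least two inner vertices. Name the vertices of $\Delta$ as $N,S,W$, where, after a rotation, $\sigma_N$ and $\sigma_S$ are horizontal at heights $y_N,y_S$, and $\sigma_W$ lies on the line $x=x_W$. Choose an interval $[x_0,x_4]$ in the common projection of $\sigma_N$ and $\sigma_S$ that does not contain $x_W$. Choose $[y_0,y_1]$ in the projection of $\sigma_W$ containing neither $y_N$ nor $y_S$. If $y_N$ and $y_S$ are on the same side of $[y_0,y_1]$, let $S$ be the nearer one. After reflections we have $x_W<x_0$, $y_S<y_0$ and $y_N\notin[y_S,y_1]$.

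Let $E$ be the third vertex of the inner face at the edge $NS$. Choose fresh coordinates $x_E<x_1<x_2<x_3$ in $(x_0,x_4)$, and let $P(E)$ be the path
\[
(x_E,y_1),\ (x_E,y_S),\ (x_1,y_S),\ (x_1,y_N),\ (x_3,y_N).
\]
The four paths have a frame with $y_E=y_S$. The face $\{N,E,S\}$ has an anchor of type (ii) that does not overlap this frame. It consists of $e=[x_2,x_3]\times\{y_N\}$, the displays $[x_3,x_4]\times\{y_N\}$ and $[x_2,x_4]\times\{y_S\}$ of $N$ and $S$, and a piece of $P(E)$ on $x=x_1$ at heights outside $K$. The graph $T_\Delta-NS$ is an irreducible triangulation, after mirroring its embedding if necessary. It is deep, because a further inner common neighbor of $N$ and $S$ would yield a separating triangle. So Lemma~\ref{lem:frame} applies.

Now suppose that $T_\Delta$ has a single inner vertex $z$. Write $\Delta=\{p,q,r\}$ as in the definition of an anchor, and assume that $e$ is vertical.

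\smallskip\noindent\emph{Type (i).}
Here $\sigma_r$ is horizontal, and we may assume that $\sigma_p$ is vertical. Choose a fresh horizontal line crossing $e$. Choose a fresh vertical line crossing $\sigma_r$, and also $\sigma_q$ if that is horizontal. The path $P(z)$ starts with a short piece of $e$, follows these two lines to $\sigma_r$, and ends with a short piece of $\sigma_r$ pointing away from the line of $e$. Its horizontal middle segment $h$ displays $z$. It sees a remaining display of $r$, and it sees $\sigma_q$ if that is horizontal.

Using $h$ for $z$, the face $\{p,q,z\}$ has an anchor of type (i) with the rest of $e$, and $\{p,r,z\}$ has one with the display of $rz$. If $\sigma_q$ is vertical, the same holds for $\{q,r,z\}$. If $\sigma_q$ is horizontal, it sees both the display of $rz$ and an adjoining display of $r$. With the vertical middle segment of $P(z)$ this gives an anchor of type (ii) for $\{q,r,z\}$.

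\smallskip\noindent\emph{Type (ii).}
Here $\sigma_p$ and $\sigma_r$ are vertical. Choose fresh heights $y$, common to $e$ and $\sigma_r$, and $y'$, common to $\sigma_p$ and $\sigma_r$. The path $P(z)$ starts with a short piece of $e$, runs at height $y$ to $\sigma_r$, follows $\sigma_r$ to height $y'$, and ends with a horizontal segment $h$ that sees $\sigma_q$.

Using $h$ for $z$, the face $\{p,q,z\}$ has an anchor of type (i) with the rest of $e$, and $\{q,r,z\}$ has one with the display of $rz$. Around height $y'$ the segment $\sigma_p$ sees both the display of $rz$ and an adjoining display of $r$. This gives an anchor of type (ii) for $\{p,r,z\}$.

\smallskip
In both cases there is at most one new anchor of type (ii), and its segments can be taken arbitrarily short. We choose it first and then shrink the others to avoid overlaps.
\end{proof}

\begin{theorem}\label{thm:main}
Every planar graph $G$ satisfies $b(G)\le3$. A $3$-bend representation of $G$ can be computed in linear time.
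\end{theorem}

\begin{proof}
For step 2.) take
\begin{gather*}
P(p)=[0,4]\times\{0\},\qquad P(q)=(\{0\}\times[0,1])\cup([0,2]\times\{0\}),\\
P(r)=([1,3]\times\{0\})\cup(\{3\}\times[0,1]).
\end{gather*}
The two vertical segments, $\sigma_p=[3,4]\times\{0\}$ and $e=[0,1]\times\{0\}$ form an anchor of type (i). Step 4.) is Lemma~\ref{lem:triangle}. It uses only the anchor of $\Delta$ and fresh lines, so the anchors of all other faces survive and the invariant is maintained. This proves $b(G)\le 3$.

We turn to the running time. The pieces $T_\Delta$ have linear total size and can be found in linear time~\cite{Kant}. Fix a piece and put $s_0=W$. Every pocket at every level of the recursion in Lemma~\ref{lem:frame} has the form $(N,s_i,d,s_j)$, where $d$ is not adjacent to $N$, and $s_i,s_j$ are consecutive among the neighbors of $d$ in $s_0,\dots,s_{q+1}$ with $j\ge i+2$. These cycles form a nested family of linear size, which is obtained by scanning the adjacency lists. The maximal pockets of a recursive call are found by descending in this family, passing over the cycles through the current vertex $W$. So one traversal yields all graphs $Q^\circ$. Their total size is linear, since no vertex is an inner vertex of two of them and each dummy accounts for one recursive call.

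For each $Q^\circ$ we apply \ref{R2} once, determine shifted vertices and flips in topological order, and apply \ref{R1} once. Each path and each anchor then takes a constant number of operations. Only the order of the coordinates matters, and each new coordinate can be placed next to a known one. We therefore store the coordinates in two lists supporting insertion and comparison in constant time~\cite{DS}, and output their ranks at the end.
\end{proof}

Heldt, Knauer and Ueckerdt~\cite{HKU} constructed a planar graph with bend-number $3$. Combined with Theorem~\ref{thm:main}, this settles the extremal problem.

\begin{theorem}
The maximum bend-number of planar graphs is exactly $3$.
\end{theorem}

\section{Conclusions}

We have shown that no planar graph needs a fourth bend, contrary to the conjecture in~\cite{HKU}. That paper also asks how many bends are needed when the segments may have arbitrary slopes. By Theorem~\ref{thm:main} three are enough. One is not, since some planar graphs have interval-number $3$~\cite{SW}. The three segments of a $2$-bend path lie on distinct lines, so the answer $2$ would imply that planar graphs have local track-number at most $3$, a problem discussed in~\cite{GKRU}. We leave the choice between $2$ and $3$ open.

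\end{document}
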